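# The Abel-Jacobi Kernel in Codimension Two and Lefschetz Theorems for Chow Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the kernel of the Abel-Jacobi map for codimension 2 cycles on a smooth projective variety with the Albanese kernel of a generic complete intersection surface, with no hypothesis on the surface. The restriction map has countable kernel, and it is injective as soon as one of the equations has degree at least 2. For a fibration whose fibers have no 2-forms, we determine the part of the Abel-Jacobi kernel that vanishes on the fibers. We also prove that, in dimension at least 5, a nonzero class of codimension 2 vanishes on at most countably many smooth ample divisors.

## Introduction

For a smooth projective complex variety $X$, let $\mathrm{CH}^2_{\rm AJ}(X)$ denote the kernel of the Abel-Jacobi map $\mathrm{CH}^2_{\rm hom}(X)\to J^2(X)$. On a surface this is the Albanese kernel, which is nonzero when $p_g\ne0$ by Mumford [22]. Its vanishing for $p_g=0$ was conjectured by Bloch [4] and is proved in the recent preprint [24].

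In higher dimension, M. Saito [27] described the Abel-Jacobi kernel through the Deligne cohomology of open subvarieties, extending work of Barbieri-Viale and Srinivas [1]. He deduced that the Abel-Jacobi map in codimension 2 and the Albanese map of $X$ are bijective, provided that a general linear surface section $Y$ has $p_g(Y)=0$ and satisfies Bloch's conjecture [27, (0.4)]. Behind this theorem lies a prediction of the Bloch-Beilinson conjectures which assumes nothing about $p_g(Y)$:

(0.1) The restriction $\mathrm{CH}^2_{\rm AJ}(X)\to \mathrm{CH}^2_{\rm AJ}(Y)$ is injective for every smooth surface $Y$ that is a complete intersection of ample divisors.

We first study (0.1) for generic $Y$. Call a linear system *decomposable* if it contains all the sums $D+D'$, where $D$ and $D'$ run through two very ample linear systems. The hypersurface sections of any degree $d\ge2$ form such a system, for every projective embedding. So does the complete linear system of a tensor product of two very ample line bundles.

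**0.2. Theorem.** *Let $X$ be a smooth projective variety of dimension $n\ge3$, and $P_1,\dots,P_{n-2}$ very ample linear systems on $X$. Let $N\subset \mathrm{CH}^2_{\rm AJ}(X)$ be the subgroup of classes that vanish on every smooth surface $Y=Y_1\cap\dots\cap Y_{n-2}$ with $Y_i\in P_i$. Then $N$ is countable. It is zero in each of the following cases:*

(a) *One of the $P_i$ is decomposable.*

(b) *The base of the maximal rationally connected fibration of $X$ has dimension at most $2$.*

A class outside $N$ is nonzero on a very general $Y$, see (1.2). So in cases (a) and (b) the Abel-Jacobi kernel of $X$ embeds in the Albanese kernel of the geometric generic surface. The closest earlier result is due to Joshi [14], who treated hypersurfaces of sufficiently large degree in a threefold, in connection with a conjecture of Nori [23]. His degree bound depends on the threefold, as do the explicit Noether-Lefschetz estimates of [19].

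Together with an estimate of Beltrametti and Sommese [3], case (b) leads to the optimal bound on $p_g(Y)$ in Saito's theorem.

**0.3. Corollary.** *Let $X\subset\mathbb P^m$ be smooth of dimension $n\ge3$, and $Y$ a general linear surface section. Assume that $p_g(Y)\le4$ and that $X$ is not a quintic threefold in a linear $\mathbb P^4$. Then $N=0$, the Abel-Jacobi map in codimension $2$ is surjective, and its kernel is isomorphic to the Albanese kernel of $X$. Both maps are bijective if and only if $H^0(X,\Omega^2_X)=0$.*

A quintic threefold has $p_g(Y)=4$ and no 2-forms, but neither map is bijective, since $h^{3,0}\neq0$.

The next theorem extends [27, (0.5)]. There the fibers were required to have $H^1=0$, unless the base was $\mathbb P^1$ and their $H^1$ was constant.

**0.4. Theorem.** *Let $f:X\to S$ be a surjective morphism of smooth projective varieties whose general fibers are connected and have no global $2$-forms. Let $T\to S$ be a smooth projective model of the image of the generic fiber in its Albanese torsor, so that $\dim T\le \dim S+1$. Then pull-back identifies $\mathrm{CH}^2_{\rm AJ}(T)_{\mathbb Q}$ with the subgroup of $\mathrm{CH}^2_{\rm AJ}(X)_{\mathbb Q}$ of classes vanishing on the general fibers.*

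*Suppose moreover that $S$ is a curve and $\mathrm{CH}^2_{\rm AJ}(X_s)=0$ for general $s$. Then $\mathrm{CH}^2_{\rm AJ}(X)=\mathrm{CH}^2_{\rm AJ}(T)$, and this group vanishes if and only if $H^0(X,\Omega_X^2)=0$.*

The weak Lefschetz conjecture for Chow groups [12] predicts that $\mathrm{CH}^2(X)\to\mathrm{CH}^2(Y)$ is injective for every smooth ample divisor $Y$ when $\dim X\ge5$. Results on this conjecture for special varieties can be found in [17]. For arbitrary $X$ of dimension at least 4, Saito showed that a nonzero homologically trivial class cannot vanish on all general members of a generic Lefschetz pencil [27, (0.6)]. We prove that it cannot vanish on any nonconstant family.

**0.5. Theorem.** *Let $X$ be a smooth projective variety of dimension $n\ge4$, and $\zeta\in \mathrm{CH}^2(X)$ a nonzero class, homologically trivial if $n=4$. Then $\zeta|_Y\ne0$ for all but countably many smooth ample divisors $Y\subset X$.*

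For example, let $X$ be defined over a countable algebraically closed field $k\subset\mathbb C$, with $n\ge5$. Then $\mathrm{CH}^2(X_k)\to \mathrm{CH}^2(Y)$ is injective for *every* smooth ample divisor $Y\subset X$ not defined over $k$, because such a divisor has uncountably many conjugates under $\mathrm{Aut}(\mathbb C/k)$.

All these results rest on one comparison theorem. For a surjective morphism $X\to S$, let $K(X/S)\subset \mathrm{CH}^2_{\rm AJ}(X)_{\mathbb Q}$ consist of the classes that vanish over some nonempty open subset of $S$.

**0.6. Theorem.** *Let $g:X\to T$ and $h:T\to S$ be morphisms of smooth projective varieties such that $f=h\circ g$ is surjective with connected general fibers. Assume that $H^1(T_s,\mathbb Q)\to H^1(X_s,\mathbb Q)$ is surjective for general $s$. Then*
$$g^*:K(T/S)\to K(X/S)$$
*has countable cokernel. It is surjective if $H^2(T_s,\mathcal O)\oplus H^2(X,\mathcal O)\to H^2(X_s,\mathcal O)$ is surjective for general $s$.*

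The proof combines Saito's isomorphism for divisors on singular varieties [27, (0.3)] with the decomposition theorem over the smooth locus of $f$. The singular fibers never have to be examined. Case (a) of (0.2) needs a second ingredient. In a decomposable system on a threefold, the differential equations of the periods force every Noether-Lefschetz divisor to be the projective dual of a subvariety of a Segre variety, and such divisors contribute no new cycles.

We do not prove (0.1) in full, nor the conjecture recalled in [27] that $H^0(X,\Omega^2_X)=0$ alone implies $\mathrm{CH}^2_{\rm AJ}(X)=0$; see (4.4). The preprint [24] is used only in the last assertions of (0.3) and (0.4).

Sect. 1 collects the facts we need on Deligne cohomology. In Sect. 2 we prove (0.4–6). Sect. 3 treats generic surfaces in a threefold, and Sect. 4 contains the proofs of (0.2–3).

Varieties are defined over $\mathbb C$ unless another field is indicated. A property holds at a *very general* point if it holds outside a countable union of proper closed subvarieties.

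## 1. Deligne cohomology and the Abel-Jacobi kernel

**1.1. Deligne cohomology.** For a smooth variety $V$, let $H^i_{\mathcal D}(V,\mathbb Q(k))$ be the absolute Hodge cohomology of [2], formed with graded-polarizable mixed Hodge structures. In [27] it is denoted by $H^i_{\mathcal D}(V,\mathbb Q(k))''$. We write $H^i_{\mathcal D}(V)$ when $k=2$. For a morphism $f:V\to U$ of smooth varieties, the theory of mixed Hodge Modules gives
$$H^i_{\mathcal D}(V)=\mathrm{Hom}_{D^b\mathrm{MHM}(U)}(\mathbb Q_U,\mathbf Rf_*\mathbb Q_V(2)[i]),$$
see [26] and [27, (1.6)]. For a polarizable variation of Hodge structure $\mathbb V$ on $U$ there is an exact sequence
$$0\to \mathrm{Ext}^1_{\rm MHS}(\mathbb Q,H^0(U,\mathbb V))\to \mathrm{Hom}(\mathbb Q_U,\mathbb V[1])\to \mathrm{Hom}_{\rm MHS}(\mathbb Q,H^1(U,\mathbb V))\to0.\tag{1.1.1}$$

The cycle maps from higher Chow groups, with or without supports, commute with pull-backs, proper push-forwards, products and localization sequences; see [5], [13] and [27, Sect. 2]. They identify $\mathcal O(U)^*\otimes\mathbb Q$ with $H^1_{\mathcal D}(U,\mathbb Q(1))$, see [8, 2.12].

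**1.2. Standard facts.** Let $X$ be smooth and projective.

(i) The group $\mathrm{CH}^2_{\rm AJ}(X)$ is torsion-free, by [20]; see also [27, (3.6.1)]. The Albanese kernel of $X$ is uniquely divisible [25].

(ii) Pull-back by a surjective morphism of smooth projective varieties is injective on $\mathrm{CH}^2_{\rm AJ}$, by (i) and the projection formula. It is bijective for a projective bundle and for a blow-up with smooth center. Indeed, the additional summands of $\mathrm{CH}^2$ are Chow groups of codimension at most 1, and the Deligne cycle map is injective on these.

(iii) Consider a cycle on the total space of a smooth projective family over a smooth irreducible base. The set of fibers on which its class vanishes is a countable union of closed subvarieties of the base. If this set is the whole base, then a nonzero multiple of the class vanishes over a nonempty open subset. See [6] and [30, Sect. 3.1].

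By (i) and (iii), a class in $\mathrm{CH}^2_{\rm AJ}(X)$ belongs to $K(X/S)$ if and only if it vanishes on the general fibers. It then vanishes on all fibers over the open set where the morphism is smooth.

The following is the form of Saito's description of the kernel that we shall use.

**1.3. Proposition.** *Let $f:X\to S$ be a surjective morphism of smooth projective varieties, $U\subset S$ the complement of a divisor, and $X_U=f^{-1}(U)$. There is a homomorphism*
$$\partial:H^3_{\mathcal D}(X_U)\to \mathrm{CH}^2(X)_{\mathbb Q}$$
*whose image is the kernel of $\mathrm{CH}^2_{\rm AJ}(X)_{\mathbb Q}\to \mathrm{CH}^2(X_U)_{\mathbb Q}$. It vanishes on the images of $H^3_{\mathcal D}(X)$ and of $\mathrm{CH}^2(X_U,1)_{\mathbb Q}$. It is compatible with shrinking $U$ and with pull-back by morphisms over $S$.*

*Proof.* Put $Z=X\setminus X_U$. By [27, (0.3)], the cycle map from $\mathrm{CH}^1$ of an equidimensional variety to its Deligne homology is an isomorphism. Thus $\mathrm{CH}^1(Z)_{\mathbb Q}\cong H^4_{\mathcal D,Z}(X)$. Define $\partial$ as the composite
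$$H^3_{\mathcal D}(X_U)\to H^4_{\mathcal D,Z}(X)\cong \mathrm{CH}^1(Z)_{\mathbb Q}\to \mathrm{CH}^2(X)_{\mathbb Q}.$$
The assertions follow from (1.1), by comparing the exact sequences
$$\mathrm{CH}^2(X_U,1)\to \mathrm{CH}^1(Z)\to \mathrm{CH}^2(X)\to \mathrm{CH}^2(X_U),$$
$$H^3_{\mathcal D}(X)\to H^3_{\mathcal D}(X_U)\to H^4_{\mathcal D,Z}(X)\to H^4_{\mathcal D}(X).\qquad\square$$

## 2. Cycles vanishing on general fibers

**2.1. Proof of Theorem (0.6).** Choose the complement $U$ of a divisor in $S$ with the following properties. The morphisms $f$ and $h$ are smooth over $U$. There are a finite étale cover $\pi:U'\to U$ and line bundles $M_1,\dots,M_r$ on $X'=X\times_SU'$ whose classes span the rational Néron-Severi group of the very general fiber. This is possible because the Néron-Severi group of the geometric generic fiber is finitely generated.

Write $H^2(X,\mathbb Q)$ as the direct sum of its algebraic part and a Hodge structure $t$ without nonzero Hodge classes. In $D^b\mathrm{MHM}(U)$ put
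$$E=\mathbf Rh_*\mathbb Q_{T_U}(2)\ \oplus\ t_U(2)[-2]\ \oplus\ \bigl(\pi_*\mathbb Q_{U'}(1)[-2]\bigr)^{r},\qquad F=\mathbf Rf_*\mathbb Q_{X_U}(2).$$
We define $\Phi:E\to F$ on the three summands. On the first it is $g^*$. On the second it is adjoint to a composite $t[-2]\to \mathbf R\Gamma(X,\mathbb Q)\to\mathbf R\Gamma(X_U,\mathbb Q)$, whose first arrow induces the inclusion of $t$. On the third it is given by the classes $c_1(M_j)$ followed by the trace of $\pi$.

By the decomposition theorem [26], $E$ and $F$ are direct sums of their shifted cohomology sheaves $\mathcal H^q[-q]$. These are polarizable variations of Hodge structure of weight $q-4$. The map $\mathcal H^q\Phi$ is surjective for $q=0,1$ by hypothesis. By semisimplicity, the image of $\mathcal H^2\Phi$ has a complement $\mathbb V$ in $\mathcal H^2F$. We extend $\Phi$ to
$$\Phi':E'=E\oplus\mathbb V[-2]\to F,$$
which is surjective on $\mathcal H^q$ for $q\le2$.

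Choose sections of these three surjections. Through the direct sum decompositions they define a morphism $\tau_{\le2}F\to\tau_{\le2}E'$. Its composite with $\tau_{\le2}\Phi'$ is the identity on cohomology, and hence is an isomorphism. So $\tau_{\le2}\Phi'$ has a right inverse. Furthermore
$$\mathrm{Hom}(\mathbb Q_U,(\tau_{\ge3}F)[3])=\mathrm{Hom}(\mathbb Q_U,\mathcal H^3F)=0,$$
since $\mathcal H^3F$ has weight $-1$. It follows that $\Phi'$ induces a surjection
$$H^3_{\mathcal D}(T_U)\oplus \mathrm{Hom}(\mathbb Q_U,t_U(2)[1])\oplus H^1_{\mathcal D}(U',\mathbb Q(1))^r\oplus \mathrm{Hom}(\mathbb Q_U,\mathbb V[1])\to H^3_{\mathcal D}(X_U).\tag{2.1.1}$$

We claim that $\partial$ kills the images of the second and third summands. The weight zero graded piece of $H^1(U,\mathbb Q)\otimes t(2)$ is a sum of copies of $t(1)$, which has no nonzero Hodge class. By (1.1.1), the second summand is therefore $\mathrm{Ext}^1_{\rm MHS}(\mathbb Q,t(2))$, and its image comes from $H^3_{\mathcal D}(X)$. The image of the third summand is spanned by the classes of the push-forwards along $X'\to X_U$ of the products
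$$v\cdot c_1(M_j)\in \mathrm{CH}^2(X',1),\qquad v\in\mathcal O(U')^*.$$
So the claim follows from (1.3).

The same argument applies to the restriction of $\Phi'$ to any smaller open set $U_1\subset U$. By (1.3), the cokernel of $K(T/S)\to K(X/S)$ is thus a quotient of
$$\varinjlim_{U_1}\ \mathrm{Hom}(\mathbb Q_{U_1},\mathbb V[1]).\tag{2.1.2}$$

By the choice of the $M_j$ and the Lefschetz theorem on $(1,1)$-classes, the very general fiber of $\mathbb V(-1)$ contains no nonzero Hodge class. If the hypothesis on $H^2(\mathcal O)$ holds, then $\mathbb V(-1)$ is of type $(0,0)$. Hence $\mathbb V=0$, and $g^*$ is surjective.

It remains to show that (2.1.2) is countable in general. By the global invariant cycle theorem [7], a section of $\mathbb V$ over $U_1$ comes from $H^2(X,\mathbb Q(2))$. At a very general point it then lies in the image of $\mathcal H^2\Phi$, so it is zero. By (1.1.1), the terms of (2.1.2) are therefore the spaces of Hodge classes in $H^1(U_1,\mathbb V)$. Consider the residue sequence
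$$H^1(U,\mathbb V)\to H^1(U_1,\mathbb V)\to\bigoplus_k H^0(\Sigma_k,\mathbb V(-1)),$$
where the $\Sigma_k$ are the components of the smooth locus of the divisor $U\setminus U_1$. The residue of a Hodge class along $\Sigma_k$ is a flat section consisting of Hodge classes. The points of $U$ at which $\mathbb V(-1)$ has a nonzero Hodge class lie in a countable union of proper closed subvarieties. Only countably many prime divisors of $U$ can therefore carry a nonzero residue. As $H^1(U,\mathbb V)$ is finite-dimensional, (2.1.2) has countable dimension over $\mathbb Q$. $\square$

**2.2. Proof of Theorem (0.4).** The Albanese image of the generic fiber has dimension at most 1, since otherwise some product of two 1-forms would be nonzero. By (1.2)(ii) we may blow up $X$ and assume that $g:X\to T$ is a morphism.

For general $s$, the Albanese map of $X_s$ factors through $T_s$, so $H^1(T_s,\mathbb Q)\to H^1(X_s,\mathbb Q)$ is surjective. Also $H^2(X_s,\mathcal O)=0$. Hence $g^*:K(T/S)\to K(X/S)$ is surjective by (0.6), and it is injective by (1.2)(ii). The generic fiber of $T\to S$ has no cycles of codimension 2, so $K(T/S)=\mathrm{CH}^2_{\rm AJ}(T)_{\mathbb Q}$. This proves the first assertion.

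If $\dim T\le2$, then $\mathrm{CH}^2_{\rm AJ}(T)$ is divisible, while $\mathrm{CH}^2_{\rm AJ}(X)$ is torsion-free. Therefore
$$\mathrm{CH}^2_{\rm AJ}(X)=\mathrm{CH}^2_{\rm AJ}(T)\quad\text{if }\dim T\le2\text{ and }\mathrm{CH}^2_{\rm AJ}(X_s)=0\text{ for general }s.\tag{2.2.1}$$

Now let $S$ be a curve, and $z$ a nonconstant rational function on it. A 2-form on $X$ vanishes on the fibers. So it can be written as $\alpha\wedge dz$, where $\alpha$ is a regular 1-form on the generic fiber. Since $\alpha$ comes from the Albanese image, the 2-form is the pull-back of a rational form on $T$. The latter is regular, as one sees by taking the trace from a smooth multisection of $g$. Thus $H^0(X,\Omega^2_X)=H^0(T,\Omega_T^2)$.

By [22] and [24], the Albanese kernel of a smooth projective surface vanishes if and only if $p_g=0$. The last assertion now follows from (2.2.1). $\square$

**2.3. Proof of Theorem (0.5).** Suppose that $\zeta$ vanishes on uncountably many smooth ample divisors $Y$. We show that $\zeta=0$.

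By the weak Lefschetz theorem, $H^4(X,\mathbb Z)\to H^4(Y,\mathbb Z)$ is injective for $n\ge5$. For $n\ge4$, the map $H^3(X,\mathbb Z)\to H^3(Y,\mathbb Z)$ is injective with torsion-free cokernel, so $J^2(X)\to J^2(Y)$ is injective. Hence $\zeta\in\mathrm{CH}^2_{\rm AJ}(X)$, and by (1.2)(i) we may use rational coefficients.

The Hilbert scheme of $X$ has countably many components. By (1.2)(iii), it contains an irreducible curve whose general points are smooth ample divisors on which $\zeta$ vanishes. Let $B$ be the smooth projective model of this curve, and $W$ a resolution of the total space of the family over $B$, unchanged over the general point. We obtain a morphism
$$g=(p,f):W\to X\times B,$$
where $p$ is generically finite, say of degree $e$, and $p^*\zeta\in K(W/B)$.

The general fibers $Y_b$ of $f$ have dimension at least 3, so $H^i(X,\mathbb Q)=H^i(Y_b,\mathbb Q)$ for $i\le2$. Theorem (0.6) with $T=X\times B$ gives
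$$p^*\zeta=g^*\xi\quad\text{for some }\xi\in K(X\times B/B).\tag{2.3.1}$$
It suffices to prove that $\xi=0$.

The class $\xi$ is supported on finitely many fibers, so it comes from $\mathrm{Pic}(X)_{\mathbb Q}\otimes \mathrm{Pic}(B)_{\mathbb Q}$. Split both factors as $\mathrm{Pic}^0\oplus\mathrm{NS}$. The component in $\mathrm{NS}\otimes\mathrm{NS}$ is detected by the cohomology class. The two mixed components are detected by the Abel-Jacobi map, which vanishes on $\mathrm{Pic}^0\otimes\mathrm{Pic}^0$. Hence $\xi$ comes from $\mathrm{Pic}^0(X)_{\mathbb Q}\otimes \mathrm{Pic}^0(B)_{\mathbb Q}$.

We now use contravariant Chow motives [28], with Lefschetz motive $\mathbb L$. Put
$$M=h^1(\mathrm{Alb}\,X)\otimes h^1(\mathrm{Alb}\,B).$$
Polarizations give an isomorphism $M^\vee\otimes\mathbb L^2\cong M$. The Hodge classes of $M$ are divisor classes, and the induced form is nondegenerate on them. So there is an orthogonal decomposition $M=M_0\oplus\mathbb L^{\oplus\rho}$ in which $H(M_0)$ has no nonzero Hodge class. Let $\iota:M_0\to h(X\times B)$ be the natural morphism. Since $\mathrm{CH}^2(\mathbb L)=0$, we have $\xi=\iota(\mu)$ for some $\mu\in \mathrm{CH}^2(M_0)$.

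Choose a smooth surface $j:Z\hookrightarrow W$ cut out by very ample divisors, and define
$$u=j^*\circ(1-e^{-1}p^*p_*)\circ g^*\circ\iota:\ M_0\to h(Z).$$
Then $u(\mu)=0$ by (2.3.1). We show that $u$ has a left inverse.

First, $u$ is injective on cohomology. Let $x\in H^1(X)\otimes H^1(B)$ be in its kernel. Since $j^*$ is injective on $H^2$, we have $g^*x=p^*y$ for some $y\in H^2(X)$. Restriction to $Y_b$ gives $y=0$, so $g^*x=0$. For $\beta\in H^1(B)$, write $x\cup\beta=\alpha\otimes[b]$ with $\alpha\in H^1(X)$. Then
$$0=p_*g^*(x\cup\beta)=\alpha\cup[Y_b],$$
and $\alpha=0$ by the hard Lefschetz theorem. As $\beta$ is arbitrary, $x=0$.

The image of $u$ in $H^2(Z,\mathbb Q)$ is a Hodge substructure without nonzero Hodge classes. It is therefore primitive, and the cup product is nondegenerate on it. Consequently
$${}^tu\circ u:M_0\to M_0^\vee\otimes\mathbb L^2\cong M_0$$
is bijective on cohomology. By the Cayley-Hamilton theorem it is invertible modulo homological equivalence. Since $M_0$ is a summand of the motive of an abelian variety, its homologically trivial endomorphisms are nilpotent [15]. So ${}^tu\circ u$ is invertible.

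This gives $\mu=0$, hence $\xi=0$ and $\zeta=0$. $\square$

## 3. Generic surfaces in a threefold

**3.1. Notation.** Let $X$ be a smooth projective threefold. Let $V\subset H^0(X,L)$ and $V'\subset H^0(X,L')$ be very ample spaces of sections of two line bundles. Let $P$ be the projective space of lines in $V\otimes V'$. The dual space $P^\vee$ contains the Segre variety $\mathrm{Seg}=\mathbb P_1\times\mathbb P_2$ of decomposable linear forms. We have $X\subset \mathrm{Seg}$, and both projections restrict to embeddings of $X$.

Let $\mathcal Y\subset X\times P$ be the universal hyperplane section. Its fiber over a point $F$ is denoted by $Y_F$, and its generic fiber by $Y_\eta$. For a prime divisor $\Sigma\subset P$, we write $\sigma$ for its generic point and $\Sigma^\vee\subset P^\vee$ for its dual variety.

**3.2. Theorem.** *If $H^0(X,K_X\otimes L')\ne0$, then the restriction $\mathrm{CH}^2(X)\to \mathrm{CH}_0(Y_\eta)$ is an isomorphism.*

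As in [14], we deduce this from a description of the divisor classes on the fibers over points of small codimension.

**3.3. Lemma.** *Outside a closed subset of codimension at least $3$ in $P$, the fibers $Y_F$ are integral surfaces.*

*Proof.* The pairs $(x,F)$ such that $F|_X$ vanishes to order at least 2 at $x$ form a projective bundle $I$ over $X$, of dimension $\dim P-1$. Given $x$, trivialize $L$ and $L'$ near $x$. Choose $a_i\in V$ and $b_i\in V'$, for $1\le i\le3$, vanishing at $x$ and such that the $da_i=db_i$ form a basis of the cotangent space at $x$. Then $\sum a_i\otimes b_i$ has an isolated singularity at $x$.

The pairs with a nonisolated singularity thus form a proper closed subset of $I$. Its fibers over $P$ have positive dimension, so its image has codimension at least 3. Outside this image, $Y_F$ is an ample divisor with isolated singularities. It is normal and connected, hence integral. $\square$

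**3.4. Lemma.** *If $\Sigma^\vee\subset\mathrm{Seg}$, then $\mathrm{Pic}(X_\sigma)\to \mathrm{CH}_1(Y_\sigma)$ is surjective.*

*Proof.* Put $R=\Sigma^\vee$ and $k=\mathbb C(R)$, and let $x=(x_1,x_2)\in R(k)$ be the generic point. Let $P_x\subset P_k$ be the linear space of hyperplanes containing the embedded tangent space $T_xR$. By the biduality theorem [9, Ch. 1], the conormal variety of $R$ is that of the hypersurface $\Sigma$, and so it is birational to $\Sigma$. Hence $\sigma$ is identified with the generic point of $P_x$.

The base locus of $P_x$ on $X_k$ is contained in
$$T_x\mathrm{Seg}\cap\mathrm{Seg}=(\{x_1\}\times\mathbb P_2)\cup(\mathbb P_1\times\{x_2\}),$$
which meets $X_k$ in at most two points. Let $X^\circ\subset X_k$ be the complement of these points. The incidence variety in $X^\circ\times P_x$ is a projective bundle over $X^\circ$. Its divisor class group is generated by $\mathrm{Pic}(X^\circ)=\mathrm{Pic}(X_k)$ and $\mathcal O_{P_x}(1)$. Its generic fiber over $P_x$ is $Y_\sigma$ with at most two points removed, and $\mathcal O_{P_x}(1)$ is trivial there. The assertion follows. $\square$

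The next argument is a variant of the infinitesimal method for the Noether-Lefschetz theorem, see [11]. The equations (3.5.1) are of the binomial type that occurs in the tautological systems of [18].

**3.5. Proposition.** *Assume $H^0(X,K_X\otimes L')\ne0$. If $\Sigma^\vee\not\subset\mathrm{Seg}$, then $Y_\sigma$ is smooth and $\mathrm{Pic}(X_\sigma)\to \mathrm{Pic}(Y_\sigma)$ is surjective.*

*Proof.* The discriminant in $P$ is the irreducible variety $X^\vee$, whose dual is $X\subset\mathrm{Seg}$. So $\Sigma$ is not contained in it, and $Y_\sigma$ is smooth.

For smooth $Y_F$ we have the orthogonal decomposition of Hodge structures
$$H^2(Y_F,\mathbb Q)=H^2(X,\mathbb Q)\oplus H^2(Y_F,\mathbb Q)_{\rm van},$$
and the monodromy acts irreducibly on the second summand [29, Ch. 2–3]. Extend a given line bundle $\mathcal L$ on $Y_\sigma$ over an open subset of $\Sigma$. Let $\lambda$ be the vanishing component of its class. We claim that $\lambda=0$.

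Suppose not. Take a small ball $\Delta\subset V\otimes V'$ around a general point of the cone over $\Sigma$. Let $u$ be an equation of this cone in $\Delta$, with $du$ nowhere zero. Extend $\lambda$ to a flat section over $\Delta$, and fix a nonzero $\omega\in H^0(X,K_X\otimes L')$. For $a\in V$ put
$$\pi_a(F)=\int_{Y_F}\lambda\cup\mathrm{Res}\frac{a\omega}{F}=\frac1{2\pi i}\int_\gamma\frac{a\omega}{F}\qquad(F\in\Delta).$$
Here $\gamma$ is the tube over a cycle dual to $\lambda$. It can be taken independent of $F$, since $\Delta$ is small. Differentiating under the integral sign gives
$$\partial_{a'\otimes b}\,\pi_a=\partial_{a\otimes b}\,\pi_{a'}\qquad(a,a'\in V,\ b\in V'),\tag{3.5.1}$$
because both sides equal $-\frac1{2\pi i}\int_\gamma aa'b\,\omega/F^2$.

Every $\pi_a$ vanishes on $\{u=0\}$, where $\lambda$ has type $(1,1)$. On the other hand, the $\pi_a$ are not all identically zero. If they were, analytic continuation would make $\mathrm{Res}(a\omega/F)$ orthogonal to the monodromy orbit of $\lambda$, and hence to the whole vanishing cohomology. But this residue itself lies in the complex vanishing cohomology, on which the cup product is nondegenerate. For general $a$ and $F$ it is a nonzero holomorphic 2-form, which gives a contradiction.

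We can therefore write $\pi_a=u^mc_a$, where $m\ge1$ is independent of $a$, the function $c_a$ is holomorphic and linear in $a$, and some $c_{a_0}$ does not vanish identically on $\{u=0\}$. Take $a'=a_0$ in (3.5.1), divide by $mu^{m-1}$, and set $u=0$. We get
$$du(a\otimes b)\,c_{a_0}=c_a\,du(a_0\otimes b).$$
So at the points of $\{u=0\}$ where $c_{a_0}\ne0$, the linear form $du$ on $V\otimes V'$ is decomposable. It defines the tangent hyperplane to $\Sigma$. Hence $\Sigma^\vee\subset\mathrm{Seg}$, contrary to the hypothesis. This proves the claim.

By the weak Lefschetz theorem, $H^2(X,\mathbb Z)\to H^2(Y_F,\mathbb Z)$ is injective with torsion-free cokernel. The class of $\mathcal L$ is thus the restriction of an integral $(1,1)$-class on $X$. After twisting by a line bundle from $X$, we may assume that $\mathcal L$ defines a point of the Picard variety of $Y_\sigma$. Restriction identifies this variety with the Picard variety of $X_\sigma$. As $X_\sigma$ has a rational point, $\mathcal L$ comes from a line bundle on $X_\sigma$. $\square$

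**3.6. Proof of Theorem (3.2).** Let $\theta$ be the hyperplane class of $P$. Since $\mathcal Y$ is a projective bundle over $X$, we have
$$\mathrm{CH}^2(\mathcal Y)=\mathrm{CH}^2(X)\oplus J,\qquad J=\theta\cdot\mathrm{Pic}(X)\oplus\mathbb Z\theta^2.$$
The restriction $\mathrm{CH}^2(\mathcal Y)\to \mathrm{CH}_0(Y_\eta)$ is surjective and kills $J$. Its kernel is generated by the integral subvarieties $Z$ of codimension 2 that do not dominate $P$. We must show that $[Z]\in J$ for each of these.

Let $c$ be the codimension of the image of $Z$ in $P$. The general fibers of $Z$ over its image have dimension $c$. The $F$ vanishing identically on $X$ form a subspace of codimension at least 4, so $c\le2$.

If $c=2$, let $\Theta$ be the image. By (3.3), $Z$ equals the intersection cycle of $\mathcal Y$ with $X\times\Theta$. Hence $[Z]=(\deg\Theta)\,\theta^2$.

If $c=1$, let $\Sigma$ be the image. By (3.4) and (3.5), $Z_\sigma$ is rationally equivalent to the restriction of a divisor on $X_\sigma$. Let $D$ be the closure of this divisor in $X\times P$. It does not dominate $P$, so its class lies in $\theta\cdot\mathrm{Pic}(X)+\mathbb Z\theta^2$. The difference $[Z]-[D]|_{\mathcal Y}$ is represented by a cycle lying over a proper closed subset of $\Sigma$. It belongs to $J$ by the case $c=2$. $\square$

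## 4. Restriction to surfaces

**4.1. Threefolds that are not uniruled.** A smooth projective threefold $X$ that is not uniruled has nonnegative Kodaira dimension [21]. For such a threefold and any very ample line bundle $H$, Beltrametti and Sommese [3] proved that
$$h^0(X,K_X\otimes H)\ge5.\tag{4.1.1}$$

In any dimension, we denote by $X\dashrightarrow R$ the maximal rationally connected fibration, with $R$ smooth and projective. It restricts to a proper morphism between dense open subsets [16, IV.5], and $R$ is not uniruled [10].

**4.2. Proof of Theorem (0.2).** For $1\le c\le n-2$, put $S=P_1\times\dots\times P_c$ and $T=X\times S$. Let $W\subset T$ be the universal intersection of the first $c$ divisors. Both $W$ and $T$ are iterated projective bundles over $X$, so by (1.2)(ii)
$$\mathrm{CH}^2_{\rm AJ}(W)=\mathrm{CH}^2_{\rm AJ}(X)=\mathrm{CH}^2_{\rm AJ}(T).$$
In particular $K(T/S)=0$. By (0.6) and the weak Lefschetz theorem,
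$$K(W/S)\ \text{ is countable if }c=n-2,\ \text{ and zero if }c\le n-3.\tag{4.2.1}$$
For $c=n-2$ the group $N$ embeds in $K(W/S)$, so it is countable.

*Case* (b). A rationally connected variety has no nonzero holomorphic forms of positive degree, and its Abel-Jacobi map in codimension 2 is injective [6]. We apply (2.2.1) to a resolution of $X\dashrightarrow R$, and get
$$\mathrm{CH}^2_{\rm AJ}(X)=\mathrm{CH}^2_{\rm AJ}(R).\tag{4.2.2}$$
This group is zero if $\dim R\le1$. If $\dim R=2$, the general fibers are complete subvarieties of dimension $n-2$, and each of them meets $Y$. So $Y$ dominates $R$. By (1.2)(ii), restriction to $Y$ is injective on the group (4.2.2).

*Case* (a). We may assume that $P_{n-2}$ is decomposable. Let $\zeta\in\mathrm{CH}^2_{\rm AJ}(X)$ be nonzero. By (4.2.1) there is a smooth threefold $X'=Y_1\cap\dots\cap Y_{n-3}$ such that $\zeta'=\zeta|_{X'}$ is nonzero; for $n=3$ we take $X'=X$. The restriction of $P_{n-2}$ to $X'$ is again decomposable.

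If $X'$ is uniruled, then $\zeta'$ is nonzero on some smooth member of this system by case (b). Otherwise (4.1.1) shows that Theorem (3.2) applies to $X'$. Since $\zeta'$ has infinite order, so does its restriction to $Y_\eta$. By (1.2)(iii), $\zeta'$ is nonzero on some smooth $Y_F$, and this surface is cut out by a member of $P_{n-2}$. In both cases $\zeta\notin N$. $\square$

**4.3. Proof of Corollary (0.3).** We first show that $\dim R\le2$. Suppose that $\dim R\geq 3$. Take a very general point $x\in X$, so that no rational curve of $R$ passes through its image. Let $X'$ be a general linear threefold section through $x$. The map $X'\dashrightarrow R$ is an immersion at $x$, so no rational curve of $X'$ passes through $x$. Thus $X'$ is not uniruled.

We may take $Y$ to be a general hyperplane section of $X'$. Consider the exact sequence
$$0\to H^0(X',K_{X'})\to H^0(X',K_{X'}(1))\to H^0(Y,K_Y).$$
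If $p_g(X')=0$, then (4.1.1) gives $p_g(Y)\ge5$, which is excluded. So $X'$ has a nonzero 3-form. Multiplying it by linear forms, we see that $p_g(Y)$ is at least the dimension of the projective span of $X'$. Hence $X'$ is a hypersurface in $\mathbb P^4$, of degree $d\ge5$. From $p_g(Y)=\binom{d-1}3\le4$ we get $d=5$. Thus $X$ is a quintic hypersurface in its span. The case $n=3$ is excluded by hypothesis. For $n\ge4$ the quintic is Fano, hence rationally connected [16], and this is a contradiction.

So $\dim R\le2$, and $N=0$ by (0.2). The general fibers of $X\dashrightarrow R$ are rationally connected. Therefore $X$ and $R$ have the same holomorphic forms, the same Albanese variety, and the same group $\mathrm{CH}_0\otimes\mathbb Q$. By (1.2)(i) their Albanese kernels are isomorphic. By (4.2.2) this group is also $\mathrm{CH}^2_{\rm AJ}(X)$. By [22] and [24], it vanishes exactly when $H^0(R,\Omega^2_R)=0$.

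Finally, $\mathrm{CH}_0(X)$ is supported on a surface $Z$, which we may resolve. The decomposition of the diagonal [6] shows that $J^2(X)$ is generated by the images, under algebraic correspondences, of $\mathrm{Alb}(Z)$ and of the Picard variety of a resolved divisor of $X$. The Abel-Jacobi map is therefore surjective. $\square$

**4.4. Remarks.** (i) Theorem (3.2) fails for arbitrary very ample systems, even on threefolds of general type. Let $X$ be the blow-up of a threefold $X_0$ along a smooth curve $C$. Choose a very ample $H$ which embeds the exceptional divisor $\rho:E\to C$ as a scroll, and put $\mathcal E=\rho_*(H|_E)$. The divisor class $H|_E-\rho^*\det\mathcal E$ on $E$ defines a class in $\mathrm{CH}^2(X)$. This class is nonzero, since its push-forward to $X_0$ is $[C]$. A generic hyperplane section meets $E$ in a section of $\rho$, on which $H$ and $\rho^*\det\mathcal E$ agree. So the class vanishes on the generic hyperplane section.

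This example is not homologically trivial. We do not know whether the countable group $N$ of (0.2) is always zero, as (0.1) predicts.

(ii) The exceptional set in (0.5) is expected to be empty, but a proof would have strong consequences. Let $X\to\mathbb P^n$, with $n\ge5$, be a cyclic cover totally ramified along a smooth divisor $Y$, and let $\varphi$ generate the Galois group. Every class $\zeta-\varphi^*\zeta$ vanishes on the ample divisor $Y$. Injectivity for this single divisor would thus give $\mathrm{CH}^2(X)_{\mathbb Q}=\mathbb Q$. To our knowledge this is open already for Fermat hypersurfaces of large degree.
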